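\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{Problem}
\def\ZZ{\mathbb Z}\def\CC{\mathbb C}\def\TT{\mathbb T}
\def\calA{\mathcal A}\def\calL{\mathcal L}\def\calV{\mathcal V}
\def\oL{\overline\Lambda}\def\ord{\operatorname{ord}}
\def\const{\mathrm{const}}\def\ii{\mathbf i}

\begin{document}

\title[Abelian relations of periodic $Y$-systems]{Abelian relations of periodic $Y$-systems via tropical points and confined singularities}
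\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the functional equation $\sum_aF_a(Y_a)=\const$, where the $Y_a$ run through one period of any Zamolodchikov periodic bipartite $Y$-system and the $F_a$ are unknown holomorphic functions. The solutions are spanned by logarithmic relations, the Rogers dilogarithm identity, and a short explicit list of elementary relations. This determines the abelian relations and the rank of the $Y$-cluster web of every Dynkin diagram and of every pair of Dynkin diagrams, a problem raised by L.~Pirio and solved by him for the diagrams $A_r$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Abel's five-term identity says that the Rogers dilogarithm, written in the form
\[
R(y)=\frac12\int_0^y\Big(\frac{\log(1+s)}{s}-\frac{\log s}{1+s}\Big)\,ds,
\]
has constant sum on the five terms of the periodic recursion $Y_{t-1}Y_{t+1}=1+Y_t$. Bol \cite{Bol} showed that the five arguments determine the function: every solution of $\sum_tF_t(Y_t)=\const$ is a combination of this identity and of relations between logarithms. The recursion is the first member of the following family.

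\begin{definition}\label{d:biagram}
Let $V$ be a set with $r\ge2$ elements. A \emph{Dynkin biagram} on $V$ is a pair of $V\times V$ matrices $\Gamma=(\gamma_{vw})$ and $\Delta=(\delta_{vw})$ such that

1) $2I-\Gamma$ and $2I-\Delta$ are Cartan matrices of finite type, possibly decomposable;

2) $\Gamma\Delta=\Delta\Gamma$, and $\gamma_{vw}\delta_{vw}=0$ for all $v,w$;

3) the graph defined by $v\sim w\iff\gamma_{vw}+\delta_{vw}>0$ is connected and has a proper coloring $\epsilon:V\to\{0,1\}$;

4) there are positive integers $d_v$ with $d_v\gamma_{vw}=d_w\gamma_{wv}$ and $d_v\delta_{vw}=d_w\delta_{wv}$.

\noindent
Its \emph{$Y$-system} is the following recursion on variables $Y_v(t)$, where $t\in\ZZ$ and $t\equiv\epsilon(v)\bmod 2$:
\begin{equation}\label{eq:Y}
Y_v(t-1)\,Y_v(t+1)=\prod_{w\sim v}\big(1+Y_w(t)\big)^{\gamma_{vw}}\big(1+Y_w(t)^{-1}\big)^{-\delta_{vw}}.
\end{equation}
\end{definition}

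A connected Dynkin diagram gives a biagram with $\Delta=0$. A pair of diagrams with Cartan matrices $A$ and $A'$ gives the biagram $\Gamma=(2I-A)\otimes I$, $\Delta=I\otimes(2I-A')$. The recursion \eqref{eq:Y} is periodic. This was proved by Fomin and Zelevinsky \cite{FZ03} for one diagram and by Keller \cite{Keller} for pairs. Galashin and Pylyavskyy \cite{GP} and Chin \cite{Chin1} showed that Dynkin biagrams account for all Zamolodchikov periodic bipartite systems. Each such system carries a dilogarithm identity; see Gliozzi and Tateo \cite{GT}, Frenkel and Szenes \cite{FS}, Chapoton \cite{Chapoton} and, in general, Nakanishi \cite{Nak11a,Nak11b}.

The variables $Y_a$ in one period are first integrals of a web, which Pirio \cite{Pirio21} calls a \emph{$Y$-cluster web}. The solutions of
\begin{equation}\label{eq:AR}
\sum_aF_a(Y_a)=\const
\end{equation}
are its \emph{abelian relations}, and the dimension of the space they form is its \emph{rank}. The analog of Bol's theorem is thus the following problem, studied in \cite{Pirio21}.

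\begin{problem}
Determine all abelian relations of the $Y$-cluster web of a Dynkin diagram, or of a pair of Dynkin diagrams.
\end{problem}

Pirio solved the problem for the diagrams $A_r$, where only logarithmic relations and the dilogarithm identity occur. For other diagrams and for pairs he made computations and stated conjectures. Fazoli and Pereira \cite{FP} have recently shown that abelian relations of webs are Liouvillian, but this does not determine the relations of a given web. We know of no earlier solution for the remaining infinite families.

In this paper we solve the problem for \emph{every Dynkin biagram}, by an argument that uses neither the classification of biagrams nor computer calculation. It has two geometric ingredients. Tropical points show that two of the functions $Y_a$ never share the level set $Y_a=s$ when $s\ne0,-1,\infty$, so the unknown functions $F_a$ branch only over these three values. Singularity confinement, in the sense of \cite{GRP}, shows that a singularity of the $Y$-system involves only the variables of one relation \eqref{eq:Y}. The monodromy of an abelian relation around such a singularity is therefore a multiple of the logarithm of that relation. These two facts leave very few possibilities for the $F_a$.

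Precise statements are given in \S\ref{s:main}.

\section{Main results}\label{s:main}

\subsection{The web of a periodic $Y$-system}\label{ss:web}
Fix a Dynkin biagram. The matrix $\Gamma$ commutes with the irreducible non-negative matrix $\Gamma+\Delta$, so it has a positive eigenvector. Hence all components of $\Gamma$ have the same Coxeter number $h$. Likewise all components of $\Delta$ have the same Coxeter number $h'$. The substitution $Y\mapsto Y^{-1}$ exchanges $\Gamma$ and $\Delta$, and \emph{we assume throughout that $h\ge h'$}. Then $h\ge3$ and every vertex has a $\Gamma$-neighbor. Either $\Delta=0$ and $h'=2$, or every vertex also has a $\Delta$-neighbor.

Let $\Lambda=\{(v,t):t\equiv\epsilon(v)\bmod2\}$. We call $t$ the \emph{time} of $(v,t)$, and we take the $r$ variables at two consecutive times to be independent. We use two known results about \eqref{eq:Y}.

\smallskip
\noindent\textbf{Half-periodicity.} \emph{There is a permutation $\sigma$ of $V$ that preserves $\Gamma$ and $\Delta$, satisfies $\sigma^2=1$, and is such that $Y_{\sigma(v)}(t+h+h')=Y_v(t)$ for all $(v,t)\in\Lambda$.}

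\smallskip
For simply-laced pairs this is in \cite{IIKKN}. For all biagrams it is the main theorem of \cite{Chin2}, transferred from cluster variables to $Y$-variables by the synchronicity theorem of \cite{Nak21}.

Let $\oL$ be the quotient of $\Lambda$ by $(v,t)\mapsto(\sigma(v),t+h+h')$. Any $h+h'$ consecutive times form a fundamental domain, and
\[
n:=|\oL|=r(h+h')/2 .
\]
For $a=(v,t)$ we write $Y_a=Y_v(t)$, $d_a=d_v$ and $\epsilon(a)=\epsilon(v)$.

\smallskip
\noindent\textbf{The dilogarithm identity} \cite[Theorem 6.1]{Nak11b}\textbf{.} \emph{On positive solutions of \eqref{eq:Y} one has}
\begin{equation}\label{eq:dilog}
\sum_{a\in\oL}d_a\,R(Y_a)=\const.
\end{equation}

Fix a general positive solution $p$ of \eqref{eq:Y}. Let $\calA$ be the space of tuples $F=(F_a)_{a\in\oL}$ that satisfy \eqref{eq:AR} near $p$, where $F_a$ is a holomorphic germ at $Y_a(p)$, taken modulo constants. We call $F$ \emph{logarithmic} if each $F_a$ is a linear combination of $\log y$ and $\log(1+y)$.

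\subsection{A list of abelian relations}
For $v\in V$, set
\[
\mu_v=\min_{w\sim v}\,(\gamma_{wv}+\delta_{wv}),\qquad
\kappa_v=\gcd_{w\sim v}\,(\gamma_{vw}+\delta_{vw}).
\]
Both lie in $\{1,2,3\}$, and both equal $1$ in the simply-laced case. They depend only on the $\sigma$-orbit $O$ of $v$, so we also write $\mu_O$ and $\kappa_O$.

The \emph{row} of $O$ consists of the $L=|O|(h+h')/2$ elements $(v,t),(v,t+2),\dots$ of $\oL$. When a row is fixed, we denote its variables, in this order, by $Y_i$ with $i\in\ZZ/L$. If $\mu_O=3$ or $\kappa_O=3$, then $h=6$ and $h'\in\{2,6\}$, so $L$ is even.

Finally, set $\chi=1$ if $\Delta=0$, $h$ is even and $\det\Gamma\neq0$. Set $\chi=0$ otherwise.

\begin{thmA}
For every Dynkin biagram the following hold.

1) The logarithmic abelian relations form a space of dimension $n$.

2) If $\chi=1$, then $\sum_{a\in\oL}(-1)^{\epsilon(a)}d_a\log Y_a\,\log(1+Y_a)=0$.

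3) On a row with $\mu_O\ge2$, the first sum below is constant. If $\mu_O=3$, so is the second:
\[
\sum_i\frac1{1+Y_i},\qquad\sum_i(-1)^i\Big(\frac{1-Y_i}{1+Y_i}\Big)^2 .
\]

4) On a row with $\kappa_O=2$, the sum $\sum_i\arctan\sqrt{Y_i}$ is constant. On a row with $\kappa_O=3$, and with $z_i=Y_i^{1/3}$, the following two sums are constant:
\[
\sum_i\arctan\frac{2z_i-1}{\sqrt3},\qquad\sum_i(-1)^i\log\frac{(1+z_i)^2}{1-z_i+z_i^2}.
\]
\end{thmA}

Theorem A is proved in \S\ref{s:construct}. To our knowledge, relations of the kinds in 2)--4) were first observed in small rank by Pirio \cite{Pirio21}, and we claim no priority for their discovery.

\begin{example}
In type $G_2$, take $\gamma_{12}=1$ and $\gamma_{21}=3$, so that $\mu_1=\kappa_2=3$. One solution has first row $1,2,14,9$ and second row $1^3,3^3,5^3,2^3$. The sums in 3) are $\frac12+\frac13+\frac1{15}+\frac1{10}=1$ and, up to sign, $0-\frac19+\frac{169}{225}-\frac{16}{25}=0$. The sums in 4) are $4\pi/3$ and $0$. The constant solution, with rows $3$ and $2^3$, gives the same four values. \hfill$\diamond$
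\end{example}

\subsection{Completeness of the list}
Our main result, proved in \S\ref{s:monodromy} and \S\ref{s:complete}, says that there are no other relations.

\begin{thmB}
For every Dynkin biagram, the dilogarithm identity \eqref{eq:dilog} and the relations in 2)--4) of Theorem A form a basis of $\calA$ modulo the logarithmic relations. In particular,
\[
\dim\calA=n+1+\chi+\sum_{O\in V/\sigma}(\mu_O+\kappa_O-2).
\]
\end{thmB}

Thus \eqref{eq:dilog} is, up to a scalar and to elementary relations, the only abelian relation of any of these webs.

\subsection{Dynkin diagrams and pairs of Dynkin diagrams}
The \emph{virtual rank} of the web is
\[
\rho=\sum_{k\ge1}\big(n-\dim\operatorname{span}\{(dY_a)^k:a\in\oL\}\big),
\]
where the symmetric powers are taken at a general point. It is an upper bound for the rank, and the web is called \emph{AMP} (``as maximal as possible'') if the bound is attained \cite{Pirio21}.

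For a connected Dynkin diagram, let $\mu=\max_v\mu_v$ and $\kappa=\max_v\kappa_v$. The pair $(\mu,\kappa)$ is $(1,1)$ in types $A,D,E,F_4$, is $(2,2)$ in type $B_2$, and is $(3,3)$ in type $G_2$. For $r\ge3$ it is $(2,1)$ for one of $B_r,C_r$ and $(1,2)$ for the other.

\begin{thmC}
1) The $Y$-cluster web of a connected Dynkin diagram of rank $r\ge2$ has the following rank, where $n=r(h+2)/2$:
\[
\begin{array}{c|c|c|c|c|c}
A_r,\ D_r,\ E_7&E_6,\ E_8,\ F_4&B_r,\ C_r\ (r\ge3\text{ odd})&B_r,\ C_r\ (r\ge4\text{ even})&B_2&G_2\\ \hline
n+1&n+2&n+2&n+3&10&14
\end{array}
\]
It is AMP if and only if the diagram is $A_r$ or $B_2$.

2) The $Y$-cluster web of a pair of connected Dynkin diagrams, both of rank at least $2$ and with invariants $(\mu,\kappa)$ and $(\mu',\kappa')$, has rank $n-1+\min(\mu,\mu')+\gcd(\kappa,\kappa')$. If one of the diagrams is of type $A$, $D$, $E$ or $F_4$, the abelian relations are spanned by the logarithmic ones and \eqref{eq:dilog}.
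\end{thmC}

We do not compute the virtual rank when $\Delta\ne0$. Nor do we treat the larger webs formed by all cluster Poisson variables of a cluster algebra of finite type.

\subsection{Notation}\label{ss:notation}
We write $[x]_+=\max(0,x)$ and $\ii=\sqrt{-1}$. Let $\TT_t\cong(\CC^\times)^r$ be the torus whose coordinates are the variables at times $t-1$ and $t$. The recursion \eqref{eq:Y} identifies all the $\TT_t$ birationally. It preserves, up to sign, the volume form $\bigwedge d\log Y$ taken over the coordinates.

The recursion is invariant under shifts and reversal of time, possibly with the two colors exchanged. We use these symmetries freely.

For $w\sim v$, one of the integers $\gamma_{vw}+\delta_{vw}$ and $\gamma_{wv}+\delta_{wv}$ equals $1$. Consequently,
\begin{equation}\label{eq:kappa}
\kappa_v>1\quad\Longrightarrow\quad\mu_v=1\ \text{ and }\ \kappa_w=1\ \text{ for all }w\sim v.
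\end{equation}
For $a=(v,t)$ we set $z_a=Y_a^{1/\kappa_v}$, chosen positive on positive solutions. By \eqref{eq:Y}, the product $z_{(v,t-1)}z_{(v,t+1)}$ is a rational function. Hence every $z_a$ is a rational function on the torus $\widetilde\TT_t$ obtained by taking sixth roots of the coordinates of $\TT_t$.

\section{Tropical points and confined singularities}\label{s:geometry}

\subsection{Tropical solutions}
Assign integer degrees to the coordinates of some $\TT_t$. Let $\deg$ of a Laurent polynomial be the largest degree of its monomials, and extend $\deg$ to quotients. Every $Y_a$ is subtraction-free in these coordinates, so $\eta_a=\deg Y_a$ solves
\begin{equation}\label{eq:trop}
\eta_v(t-1)+\eta_v(t+1)=\sum_w\gamma_{vw}[\eta_w(t)]_+-\sum_w\delta_{vw}[-\eta_w(t)]_+ .
\end{equation}
Every integer solution of \eqref{eq:trop} arises in this way, from any prescribed $\TT_t$.

The next lemma is the classical enumeration of positive roots by a bipartite Coxeter element, applied to each component of $\Gamma$; see \cite[Ch.~V, \S6, Ex.~2]{Bourbaki} and \cite[\S10]{FZ07}. Its use for tropical $Y$-systems of pairs goes back to \cite{Nak11a}.

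\begin{lemma}\label{l:roots}
Let $m=(m_v)_{v\in V}$, and let $\eta$ be the solution of the linear recursion
\begin{equation}\label{eq:lin}
\eta_v(t-1)+\eta_v(t+1)=\sum_w\gamma_{vw}\eta_w(t),\qquad\eta_v(0)=m_v,\quad\eta_w(-1)=-m_w .
\end{equation}
As linear forms in $m$, the $\eta_v(t)$ with $0\le t\le h-1$ are the positive roots of the root system with Cartan matrix $2I-\Gamma^T$ and simple roots $m_v$, each occurring once. There is an involution $\omega$ of $V$ preserving $\Gamma$ such that $\eta_{\omega(w)}(h-1)=m_w$ if $\epsilon(w)=1$, and $\eta_{\omega(v)}(h)=-m_v$ if $\epsilon(v)=0$.
\end{lemma}

If $m\ge0$, the solutions of \eqref{eq:trop} and \eqref{eq:lin} with these initial values therefore agree for $-1\le t\le h$.

For $\Delta=0$, the solutions of \eqref{eq:trop} are Ringel's cluster-additive functions \cite{Ringel}. The solution in the next lemma is a cluster-hammock function, which we regard as a tropical point as in \cite{CSL}.

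\begin{lemma}\label{l:hammock}
Suppose that $\Delta=0$. For each $b\in\oL$ there is a solution of \eqref{eq:trop} with $\eta_b=-1$ and $\eta_a\ge0$ for all $a\in\oL\setminus\{b\}$.
\end{lemma}

\begin{proof}
We may assume that $b=(u,-1)$. Take $m_u=1$ and $m_v=0$ for $v\neq u$. By Lemma \ref{l:roots}, $\eta\ge0$ at times $0,\dots,h-1$ and $\eta=0$ at time $h$. The times $-1,\dots,h$ form a fundamental domain.
\end{proof}

\begin{lemma}\label{l:growth}
A Laurent polynomial $G(x_1,\dots,x_r)$ that is $O(1+\max_j|\log x_j|)$ on the positive orthant is constant.
\end{lemma}

\begin{proof}
Otherwise the Newton polytope of $G$ has a non-zero vertex. Along a suitable positive one-parameter subgroup, the corresponding monomial dominates and grows like a positive power of the parameter.
\end{proof}

\subsection{Level sets}
Let $a=(v,0)$. For $s\in\CC^\times$, let $H_s$ be the irreducible hypersurface $\{Y_a=s\}$ of $\TT_0$. We say that a function is \emph{non-constant on} a prime divisor if it is regular at the generic point and has non-constant restriction.

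\begin{proposition}\label{p:level}
1) For every $s\in\CC^\times$, each $Y_b$ with $b\ne a$ of time $-(h-1)\le t\le0$ is non-constant on $H_s$.

2) For $s\ne0,-1$, each $Y_b$ with $b\in\oL\setminus\{a\}$ is non-constant on $H_s$.
\end{proposition}

\begin{proof}
It suffices to find a point of $H_s$, with values in an extension field of $\CC$, at which the recursion is defined up to $Y_b$ and gives $Y_b\notin\CC$. We use rational functions of $x$ and their degrees in $x$. If $\deg Y>0$, then $1+Y$ has the same leading term as $Y$, and $1+Y^{-1}$ has leading term $1$.

1) Put $Y_v(0)=s$, $Y_u(0)=x^{-1}$ for $u\ne v$, and $Y_w(-1)=x$. Run the recursion backwards; this never uses $1+Y_v(0)$. Apply Lemma \ref{l:roots} with time reversed, with $m_v=0$ and all other $m_u=1$. The only positive root that vanishes is $m_v$, and it occurs at time $-h$. By induction, all variables at times $-1,\dots,-(h-1)$ have positive degree.

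2) Put $Y_v(0)=s$, $Y_u(0)=x$ for $u\ne v$, and $Y_w(-1)=x^{-1}$, and run the recursion forwards. Now $1+s$ and $1+s^{-1}$ are non-zero constants. By Lemma \ref{l:roots}, all variables at times $1,\dots,h-1$ have positive degree. All variables at time $h$ have degree $-1$, except for $Y_b$ with $b=(\omega(v),h)$. If $h>h'$, the times $-(h-1),\dots,h-1$ contain a fundamental domain, and we are done by 1).

If $h=h'$, it remains to treat $b=(\omega(v),h)$. Choose a $\Delta$-neighbor $u_0$ of $\omega(v)$, and let $j=\omega(u_0)$. Then $j$ is not a $\Gamma$-neighbor of $v$, since $u_0$ is not a $\Gamma$-neighbor of $\omega(v)$. Modify the last point by putting $Y_j(-1)=x'$, where $x'$ is a new indeterminate of degree $0$. The degrees are then given by \eqref{eq:lin} with $m_v=m_j=0$. The only positive roots supported on $\{v,j\}$ are $m_v$ and $m_j$. So all degrees at times $0,\dots,h-1$ are positive, except at $(v,0)$ and $(u_0,h-1)$.

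Up to time $h-1$, every leading coefficient is a non-zero constant times a power of $x'$, and the exponents obey the linear recursion in \eqref{eq:lin}. Hence $Y_{u_0}(h-1)$ has leading coefficient $C/x'$ with $C\in\CC^\times$. By \eqref{eq:Y}, the leading coefficient of $Y_b$ is a non-zero constant times a power of $x'$ times $(1+x'/C)^{-\delta_{\omega(v)u_0}}$. It does not lie in $\CC$.
\end{proof}

In particular $dY_a\wedge dY_b\not\equiv0$ for $a\ne b$ in $\oL$, so the $Y_a$ define $n$ distinct foliations.

\subsection{Confined singularities}
The relations \eqref{eq:Y} are indexed by the pairs $e=(v,t)\notin\Lambda$. For such $e$, set
\[
e^\pm=(v,t\pm1),\qquad P(e)=\{e^-,e^+\}\cup\{(w,t):w\sim v\},\qquad D_e=\{Y_{e^-}=-1\}\subset\TT_{t-1}.
\]
Since $h+h'\ge5$, the elements of $P(e)$ remain distinct in $\oL$. We write $\Pi_e$ for the right-hand side of \eqref{eq:Y}, and $\ord$ for the order of vanishing along $D_e$.

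\begin{proposition}\label{p:confine}
1) One has $\ord(1+Y_{e^\pm})=1$, and $\ord Y_w(t)=\gamma_{wv}-\delta_{wv}$ for $w\sim v$.

2) Every $Y_b$ with $b\in\oL\setminus P(e)$ is non-constant on $D_e$.

3) Let $D$ be a prime divisor of some $\TT_t$ along which some $Y_a$ or $1+Y_a$ has a zero or a pole. Then $D$ and some $D_e$ define the same valuation.
\end{proposition}

\begin{proof}
We first make an observation. Suppose that all coordinates of $\TT_{t'}$ are units along a prime divisor $D\subset\TT_t$. Then the birational map $\TT_t\dashrightarrow\TT_{t'}$ is regular at the generic point of $D$. It preserves the volume form up to sign, so it is a local isomorphism there. Thus $D$ defines the same valuation as a prime divisor of $\TT_{t'}$.

For 1) and 2), take $e=(v,1)$ and $\tau=1+Y_v(0)$. By \eqref{eq:Y},
\[
Y_w(1)=\tau^{\gamma_{wv}-\delta_{wv}}\zeta_w,
\]
where $\zeta_w$ is $Y_w(-1)^{-1}$ times a unit that depends only on the variables at time $0$. The $\zeta_w$ and the $Y_u(0)$ with $u\ne v$ restrict to algebraically independent functions on $D_e$. Hence $\ord(1+Y_w(1))=-\delta_{wv}$ and $\ord(1+Y_w(1)^{-1})=-\gamma_{wv}$. Therefore
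\[
\ord Y_u(2)=-(\Gamma\Delta)_{uv}+(\Delta\Gamma)_{uv}=0 .
\]
For $u\ne v$, the restriction of $Y_u(2)$ is a function of the $\zeta_w$ divided by $Y_u(0)$, so it is not constant.

Each factor of $\Pi_e$ equals $1$ on $D_e$. More precisely,
\begin{equation}\label{eq:Pi}
\ord(\Pi_e-1)\ge\mu_v,
\end{equation}
and $(\Pi_e-1)/\tau$ restricts to a linear combination of the $\zeta_w^{\pm1}$ without constant term. So $1+Y_v(2)=(\tau+\Pi_e-1)/Y_v(0)$ has order $1$. This proves 1).

It follows that $\ord Y_w(3)=(\gamma_{wv}-\delta_{wv})-\ord Y_w(1)=0$. By the observation, $D_e$ is also the divisor $\{Y_v(2)=-1\}$ of $\TT_3$. Apply 1) of Proposition \ref{p:level} in $\TT_0$ and, with time reversed, in $\TT_3$. We find that every variable outside $P(e)$ of time $-(h-1),\dots,h+1$ is non-constant on $D_e$; at time $1$ this was seen above. These times contain a fundamental domain, which proves 2).

For 3), let $t'\ge t$ be minimal such that some $1+Y_v(t')$ vanishes on $D$. Such a $t'$ exists, for otherwise all $Y_a$ and $1+Y_a$ would be units along $D$, by induction and periodicity. All coordinates of $\TT_{t'}$ are units along $D$. By the observation, $D$ and $D_{(v,t'+1)}$ define the same valuation.
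\end{proof}

\begin{remark}\label{r:Laurent}
If $\Delta=0$, Proposition \ref{p:confine} shows that no $Y_a$ has a pole on $\TT_t$. This recovers the Laurent property of \cite{FZ03}. Each $z_a$ is then a Laurent polynomial on $\widetilde\TT_t$, since it is rational and one of its powers is regular. \hfill$\diamond$
\end{remark}

\section{Construction of abelian relations}\label{s:construct}
In this section we prove the four parts of Theorem A.

\subsection{Logarithmic relations}
\begin{proof}[Proof of 1) in Theorem A]
We must show that the $2n$ forms $d\log Y_a$ and $d\log(1+Y_a)$ span a space of dimension $n$.

Up to periodicity there are $n$ indices $e$. For the $r$ of them at times $-1$ and $0$, some coordinate of $\TT_0$ has a zero or a pole along $D_e$, so $D_e$ is not a divisor of $\TT_0$. By Proposition \ref{p:confine}, all $Y_a$ and $1+Y_a$ are thus units on the complement of at most $n-r$ prime divisors of $\TT_0$. Hence the dimension is at most $n$.

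Conversely, consider the $r$ coordinates of $\TT_0$ and the $n-r$ functions $1+Y_v(t)$ with $0\le t\le h+h'-3$. Suppose that their logarithmic differentials satisfy a non-trivial linear relation. It must involve some $1+Y_v(t)$; choose one with $t$ maximal. By Proposition \ref{p:confine}, this is the only term of the relation with a residue along $D_{(v,t+1)}$. This is a contradiction.
\end{proof}

\subsection{A second relation of weight two}
\begin{proof}[Proof of 2) in Theorem A]
Let $X$ be the space of real functions on $V\times\ZZ$ that are invariant under $(v,t)\mapsto(\sigma(v),t+h+2)$. Give $X$ the inner product $\sum d_v\,\varphi_v(t)\psi_v(t)$, summed over a fundamental domain. Define operators on $X$ by
\[
(S\varphi)_v(t)=\varphi_v(t-1)+\varphi_v(t+1),\quad
(\Gamma\varphi)_v(t)=\sum_w\gamma_{vw}\varphi_w(t),\quad
(J\varphi)_v(t)=(-1)^{\epsilon(v)}\varphi_v(t).
\]
The last one is well defined because $h$ is even, so that $\sigma$ preserves colors. All three are self-adjoint, $S$ commutes with $\Gamma$ and $J$, and $J\Gamma=-\Gamma J$.

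For a positive solution, extend $\varphi=\log Y$ and $\psi=\log(1+Y)$ by zero outside $\Lambda$. Then \eqref{eq:Y} reads $S\varphi=\Gamma\psi$. Since $\Gamma$ is invertible, $\psi$ lies in $\operatorname{im}S=(\ker S)^\perp$. With $S^{-1}$ denoting the inverse of $S$ on this subspace, we get $\langle J\varphi,\psi\rangle=\langle JS^{-1}\Gamma\psi,\psi\rangle$. This is zero because $JS^{-1}\Gamma$ is skew-adjoint.
\end{proof}

\subsection{Rational relations}
Let $\vartheta(y)=(1-y)/(1+y)$, so that $\vartheta(1/y)=-\vartheta(y)$.

\begin{lemma}\label{l:cancel}
For $e=(v,t)\notin\Lambda$ and $1\le k\le\mu_v-1$, the function $\vartheta(Y_{e^+})^k-(-1)^k\vartheta(Y_{e^-})^k$ is regular along $D_e$.
\end{lemma}

\begin{proof}
Both $\vartheta(Y_{e^+})$ and $\vartheta(1/Y_{e^-})$ have a simple pole along $D_e$. Their difference is
\[
\frac{2(1-\Pi_e)}{(1+Y_{e^+})(1+Y_{e^-})},
\]
which has order at least $\mu_v-2$ by \eqref{eq:Pi}. The difference of their $k$-th powers thus has order at least $\mu_v-k-1\ge0$.
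\end{proof}

\begin{proof}[Proof of 3) in Theorem A]
For $1\le k\le\mu_O-1$, let $G=\sum_i(-1)^{(k+1)i}\vartheta(Y_i)^k$. By Proposition \ref{p:confine}, a pole of $G$ on $\TT_0$ can only lie along a divisor $D_e$ with $e^\pm$ in the row. Exactly two terms have a pole there, and these poles cancel by Lemma \ref{l:cancel}. So $G$ is a Laurent polynomial. It is bounded on the positive orthant, hence constant by Lemma \ref{l:growth}. Since $\vartheta(y)=2/(1+y)-1$, the cases $k=1,2$ give the two stated sums.
\end{proof}

\subsection{Relations with fractional powers}\label{ss:frac}
\begin{proof}[Proof of 4) in Theorem A]
Let $\kappa=\kappa_O>1$ and $Z=\{\zeta\in\CC:\zeta^\kappa=-1\}$. Consider sequences of functions $\beta_i:Z\to\CC$ such that
\begin{equation}\label{eq:beta}
\sum_{\zeta\in Z}\beta_i(\zeta)=0,\qquad\beta_{i+1}(\zeta^{-1})=-\beta_i(\zeta).
\end{equation}
They form a space of dimension $\kappa-1$. Each of them has period $L$: it is constant for $\kappa=2$, while for $\kappa=3$ it has period $2$ and $L$ is even. Set
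\[
G=\sum_i\sum_{\zeta\in Z}\beta_i(\zeta)\log(z_i-\zeta).
\]
Then $dG$ is a rational form on $\widetilde\TT_0$ with at most simple poles. The form $\sum_\zeta\beta_i(\zeta)\,dz/(z-\zeta)$ is regular at $z=0$ and $z=\infty$. So the poles of $dG$ can only lie over divisors $D_e$ for which $e^-$ and $e^+$ are consecutive elements $i$ and $i+1$ of the row.

The product $z_iz_{i+1}$ is given by the formula for $\Pi_e$ with all exponents divided by $\kappa$, so it equals $1$ on $D_e$. On a component over $D_e$ where $z_i=\zeta$, the residue of $dG$ is therefore $\beta_i(\zeta)+\beta_{i+1}(\zeta^{-1})=0$.

Thus $dG$ is a regular closed form on a torus. Hence $G$ is a Laurent polynomial plus a linear combination of the logarithms of the coordinates. As $G$ is bounded on the positive orthant, Lemma \ref{l:growth} shows that it is constant.

For $\kappa=2$ this is the arctangent relation. For $\kappa=3$, the two stated relations come from taking $\beta_0$ odd or even under $\zeta\mapsto\zeta^{-1}$.
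\end{proof}

\section{Monodromy of abelian relations}\label{s:monodromy}

\subsection{Analytic continuation}
Let $U\subset\TT_0$ be the Zariski open set on which all $Y_a$ are regular and different from $0$ and $-1$, and on which $dY_a\wedge dY_b\neq0$ for all $a\ne b$. It is also an open subset of every $\TT_t$, and we take $p\in U$.

The proof of the next proposition is the standard one in web geometry, based on Abel's elimination method; compare \cite{Pirio05,Pirio21}. The new input is Proposition \ref{p:level}.

\begin{proposition}\label{p:continue}
Every $F\in\calA$ continues analytically along every path in $U$. Each $F_a$ continues along every path in $\CC\setminus\{0,-1\}$. The map $\pi_1(U)\to\pi_1(\CC\setminus\{0,-1\})$ induced by $Y_a$ is surjective.
\end{proposition}

\begin{proof}
Fix $a$ and a point of $U$. On a small ball around this point, choose for each $b\ne a$ a holomorphic vector field $X_b$ such that $X_bY_b=0$ and $X_bY_a$ does not vanish. Apply $\prod_{b\ne a}X_b$ to \eqref{eq:AR}. This expresses $F_a^{(n-1)}(Y_a)$ as a linear combination of the $F_b^{(k)}(Y_b)$ with $b\in\oL$ and $1\le k\le n-2$. The coefficients are holomorphic on the ball and independent of $F$.

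Doing this for all $a$, we see that the vector $(F_b^{(k)}(Y_b))_{b,k}$ solves a linear first order system with holomorphic coefficients on the ball. Any local solution extends to the ball by integration along segments. This proves the first statement.

Let $a$ have time $t$. Consider the line through $p$ in $\TT_t$ along which only the coordinate $Y_a$ varies. Its intersection with $U$ is $\CC\setminus S_a$ for a finite set $S_a\supset\{0,-1\}$. This gives the surjectivity, and it shows that $F_a$ continues along every path in $\CC\setminus S_a$.

Let $s\in S_a\setminus\{0,-1\}$, and take a branch of $F_a$ at a point $s'\notin S_a$ close to $s$. It is a component of a continuation of $F$ along the line. By Proposition \ref{p:level}, there is a point $q\in H_s$ at which each $Y_b$ with $b\ne a$ is regular and has value outside $S_b$. Take a small ball $B$ around $q$. The set $H_{s'}\cap U$ is connected, and it meets $B$ if $s'$ is close enough to $s$.

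Continue $F$ inside $H_{s'}\cap U$ to a point of $B$. This does not change the germ of $F_a$. The germs $F_b(Y_b)$ with $b\ne a$ extend holomorphically to $B$. By \eqref{eq:AR}, so does $F_a(Y_a)$. Hence the chosen branch is holomorphic at $s$.
\end{proof}

\subsection{Local monodromy}
Let $M_0$, $M_{-1}$ and $M_\infty$ denote continuation along a small positive loop around $0$, $-1$ and $\infty$. Functions are always taken modulo constants. In particular, monodromy acts trivially on $\calL=\operatorname{span}\{\log y,\log(1+y)\}$.

\begin{lemma}\label{l:small}
An abelian relation whose components vanish outside $P(e)$ is a multiple of the relation $\log Y_{e^-}+\log Y_{e^+}-\log\Pi_e=0$.
\end{lemma}

\begin{proof}
Let $e=(v,t)$. Let $\xi_0=\log Y_{e^-}$, and let $\xi_w$ be the logarithm of the factor of $\Pi_e$ indexed by $w\sim v$. These are part of a local coordinate system on $\TT_t$, and the relation has the form
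\[
g\Big(\sum_w\xi_w-\xi_0\Big)+g_0(\xi_0)+\sum_wg_w(\xi_w)=\const .
\]
Applying $\partial_{\xi_0}\partial_{\xi_w}$ gives $g''=0$, and the claim follows.
\end{proof}

\begin{proposition}\label{p:lambda}
There are linear forms $\lambda_v$ on $\calA$, for $v\in V$, with $\lambda_{\sigma(v)}=\lambda_v$ and with the following property. For $F\in\calA$, $a=(v,t)\in\oL$, and every branch of $F_a$, one has
\begin{align}
(M_{-1}-1)F_a&=2\pi\ii\,\lambda_v(F)\log y,\label{eq:m1}\\
(M_0^{\gamma_{vw}}-1)F_a&=-2\pi\ii\,\gamma_{wv}\lambda_w(F)\log(1+y)&&\text{if }\gamma_{vw}>0,\label{eq:m0}\\
(M_\infty^{\delta_{vw}}-1)F_a&=2\pi\ii\,\delta_{wv}\lambda_w(F)\log(1+y^{-1})&&\text{if }\delta_{vw}>0.\label{eq:mi}
\end{align}
\end{proposition}

\begin{proof}
Fix $e$. Continue $F$ along a path in $U$ to the neighborhood of a general point of $D_e$, and let $\ell$ be a small positive loop around $D_e$. By Propositions \ref{p:confine} and \ref{p:continue}, the components $F_b(Y_b)$ with $b\notin P(e)$ are holomorphic across $D_e$. So the abelian relation $(\ell-1)F$ is supported on $P(e)$. By Lemma \ref{l:small}, it equals
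\[
2\pi\ii\,\lambda_e\,\big(\log Y_{e^-}+\log Y_{e^+}-\log\Pi_e\big)
\]
for a number $\lambda_e$, which may a priori depend on the path. The winding numbers of $\ell$ are given by 1) of Proposition \ref{p:confine}. Reading off components, we obtain formulas of the form \eqref{eq:m1}--\eqref{eq:mi} on the branches selected by the path.

We now show that $\lambda_e$ is independent of the path. For $a=(v,t)$, let $\calV_a=\{F_a:F\in\calA\}$. By Proposition \ref{p:continue}, this space is stable under $\pi=\pi_1(\CC\setminus\{0,-1\})$. Consider the action of $\pi$ on $(\calV_a+\calL)/\calL$. One loop around $-1$ acts trivially, hence so do all its conjugates. The action is therefore cyclic, generated by a loop around $0$ or equally by a loop around $\infty$. Its order divides every non-zero $\gamma_{vw}$ and $\delta_{vw}$, so it divides $\kappa_v$.

If $\kappa_v=1$, then $(g-1)F_a\in\calL$ for all $g\in\pi$. As $\pi$ acts trivially on $\calL$, the map
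\begin{equation}\label{eq:hom}
\pi\longrightarrow\calL,\qquad g\longmapsto(g-1)F_a,
\end{equation}
is a homomorphism, and it does not change when $F_a$ is replaced by another branch. By \eqref{eq:kappa}, every $P(e)$ contains an element $a=(v,t)$ with $\kappa_v=1$. The number $\lambda_e$ can be read off from the value of \eqref{eq:hom} on $Y_a(\ell)$, so it does not depend on the path.

By the surjectivity in Proposition \ref{p:continue}, the formulas thus hold on all branches. Finally, $\lambda_{(v,t-1)}=\lambda_{(v,t+1)}$, since both describe the monodromy of $F_{(v,t)}$ at $-1$. So $\lambda_e$ depends only on the vertex of $e$, and it is $\sigma$-invariant by periodicity.
\end{proof}

\subsection{Relations of weight two}
Let $\calA_0\subset\calA$ be the common kernel of the $\lambda_v$. It contains the relations in 1), 3) and 4) of Theorem A. The relation \eqref{eq:dilog} has $\lambda_v=d_v/2$. The relation in 2) of Theorem A has $\lambda_v=(-1)^{\epsilon(v)}d_v$.

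\begin{proposition}\label{p:weight2}
The space $\calA/\calA_0$ has a basis consisting of \eqref{eq:dilog} and, if $\chi=1$, the relation in 2) of Theorem A.
\end{proposition}

\begin{proof}
Let $F\in\calA$ and $\nu_v=\lambda_v(F)/d_v$. Recall that $d_w\gamma_{wv}=d_v\gamma_{vw}$ and $d_w\delta_{wv}=d_v\delta_{vw}$.

\textbf{Case 1:} $\Delta\ne0$. Let $v$ be a vertex with $\kappa_v=1$, let $w$ be a $\Gamma$-neighbor of $v$, and let $w'$ be a $\Delta$-neighbor of $v$. The values of \eqref{eq:hom} on loops around $-1$, $0$ and $\infty$ add up to zero. By Proposition \ref{p:lambda},
\[
\nu_v\log y-\nu_w\log(1+y)+\nu_{w'}\log(1+y^{-1})=0 .
\]
Hence $\nu_v=\nu_w=\nu_{w'}$. By \eqref{eq:kappa}, every edge has an endpoint $v$ with $\kappa_v=1$. So $\nu$ is constant.

\textbf{Case 2:} $\Delta=0$. Let $w$ and $w'$ be neighbors of $v$. Computing $M_0^{\gamma_{vw}\gamma_{vw'}}-1$ from \eqref{eq:m0} in two ways gives $\nu_w=\nu_{w'}$. So $\nu$ is constant on each color class. If $h$ is odd, then $\sigma$ exchanges the colors and $\nu$ is constant. If $\chi=1$, the two given relations realize all possible $\nu$.

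It remains to exclude $\nu_v=(-1)^{\epsilon(v)}$ when $h$ is even and $\det\Gamma=0$. Suppose that this occurs, and set
\[
G_a=F_a-(-1)^{\epsilon(a)}d_a\log y\,\log(1+y).
\]
By \eqref{eq:m1} and \eqref{eq:m0}, every branch of $dG_a$ is invariant under $M_{-1}$ and under a fixed power of $M_0$. So $dG_a$ has finitely many branches. By \eqref{eq:AR}, the same then holds for $dQ$, where
\[
Q=\sum_{a\in\oL}(-1)^{\epsilon(a)}d_a\log Y_a\,\log(1+Y_a).
\]

For $\eta$ as in \eqref{eq:lin}, consider the quadratic form
\[
q(m)=\sum_{0\le t\le h-1}\ \sum_v(-1)^td_v\,\eta_v(t)^2 .
\]
Since $\det\Gamma=0$ and the graph is bipartite, there is a non-zero real $m\in\ker\Gamma$ supported on one color. For this $m$, the vector $\eta(t)$ is $\pm m$ at the times of one parity and $0$ at the others. So $q(m)=\pm\frac h2\sum_vd_vm_v^2\neq0$. Hence $q$ is not the zero form, and we may choose $m\in\ZZ_{>0}^V$ with $q(m)\ne0$.

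Consider the curve $Y_v(0)=c_vx^{m_v}$, $Y_w(-1)=c_wx^{-m_w}$, with $c_v,c_w>0$ chosen so that $x=1$ is the point $p$. It lies in $U$ for large $|x|$. By Lemma \ref{l:roots}, on this curve
\[
Q=q(m)(\log x)^2+f_1(x)\log x+f_0(x),
\]
where $f_0$ and $f_1$ are holomorphic at $x=\infty$. Each turn around a large circle adds $2\pi\ii\,(2q(m)\,dx/x+df_1)$ to $dQ$. This form is non-zero because it has a residue. So $dQ$ has infinitely many branches, a contradiction.
\end{proof}

\section{Completeness of the list}\label{s:complete}
It remains to determine $\calA_0$. Fix $F\in\calA_0$ and $a=(v,t)$. By Proposition \ref{p:lambda}, the monodromy of $dF_a$ is cyclic of order dividing $\kappa_v$. So $dF_a$ is a single-valued holomorphic form in the variable $z=y^{1/\kappa_v}$ on $\CC^\times\setminus Z_v$, where $Z_v=\{\zeta:\zeta^{\kappa_v}=-1\}$.

\subsection{Orders of poles}
\begin{lemma}\label{l:poles}
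The form $dF_a$ has poles of order at most $\mu_v$ on $Z_v$, and at most a simple pole at $z=0$. If $\Delta\neq0$, it also has at most a simple pole at $z=\infty$.
\end{lemma}

\begin{proof}
Let $e=(v,t)\notin\Lambda$ be arbitrary. We work near a general point of $D_e\subset\TT_{t-1}$, with any continuation of $F$. There,
\begin{equation}\label{eq:local}
F_{e^+}(Y_{e^+})+F_{e^-}(Y_{e^-})+\sum_{w\sim v}F_{(w,t)}(Y_w(t))=H
\end{equation}
with $H$ holomorphic across $D_e$.

Let $\tau=1+Y_{e^-}$. In the coordinates of $\TT_t$, define the commuting vector fields
\[
\theta=\tau\,\frac{\partial}{\partial Y_{e^-}},\qquad\theta_w=Y_w(t)\,\frac{\partial}{\partial Y_w(t)}\quad(w\sim v).
\]
By \eqref{eq:Y}, they send the logarithms of the coordinates of $\TT_{t-1}$ to functions that are regular along $D_e$. So they are holomorphic at our point.

Write $F_{e^+}(Y_{e^+})=g(\xi)$, where
\[
\xi=\log(-Y_{e^+})=\log\Pi_e-\log(1-\tau).
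\]
Then $\xi$ and $\theta\xi$ vanish to order $1$ along $D_e$. The function $\theta_w\xi$ vanishes to order exactly $\gamma_{wv}+\delta_{wv}$, and $\theta\theta_w\xi=0$. Applying $\theta\theta_w$ to \eqref{eq:local} gives
\[
g''(\xi)\,(\theta\xi)\,(\theta_w\xi)=\theta\theta_wH .
\]
Choose $w$ with $\gamma_{wv}+\delta_{wv}=\mu_v$. Then $g''(\xi)=O(\xi^{-1-\mu_v})$, so $g'$ is meromorphic at $0$ with a pole of order at most $\mu_v$.

Now let $w\sim v$ be arbitrary, and apply $\theta_w$ to \eqref{eq:local}:
\[
Y_w(t)\,F_{(w,t)}'(Y_w(t))=\theta_wH-g'(\xi)\,\theta_w\xi .
\]
The right-hand side is bounded. So $dF_{(w,t)}$ has at most a simple pole at $0$ if $w$ is a $\Gamma$-neighbor of $v$, and at $\infty$ if $w$ is a $\Delta$-neighbor of $v$.

As $e$ and the continuation of $F$ vary, these estimates cover all the cases in the lemma.
\end{proof}

By Lemma \ref{l:poles} and \eqref{eq:kappa}, we may write
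\begin{equation}\label{eq:form}
F_a=\alpha_a\log y+\sum_{\zeta\in Z_v}\beta_a(\zeta)\log(z-\zeta)+\sum_{k=1}^{\mu_v-1}c_{a,k}\,\vartheta(y)^k+\Phi_a(z),
\end{equation}
where $\Phi_a$ is entire and $\Phi_a(0)=0$. Moreover, $\Phi_a=0$ if $\Delta\ne0$.

\subsection{The behavior at infinity}
When $\Delta=0$, no $Y_a$ has a pole along any $D_e$, so the argument above says nothing at $y=\infty$. We use the tropical points of Lemma \ref{l:hammock} instead.

\begin{lemma}\label{l:entire}
If $\Delta=0$, then $\Phi_a=0$ for all $a\in\oL$.
\end{lemma}

\begin{proof}
Fix $a$ of time $t$, so that $z_a$ is a monomial on $\widetilde\TT_t$. By Remark \ref{r:Laurent}, the function $G=\sum_b\Phi_b(z_b)$ is holomorphic on $\widetilde\TT_t$. By \eqref{eq:AR} and \eqref{eq:form}, $dG$ is a rational form, so $G$ is a Laurent polynomial.

On the positive orthant, $G$ is a constant minus the sum of the other terms in \eqref{eq:form}. These terms are $O(1+\max_b|\log Y_b|)$. By \eqref{eq:Y}, each $|\log Y_b|$ grows at most linearly in the logarithms of the coordinates. So $G$ is constant by Lemma \ref{l:growth}.

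Let $b\ne a$. Give the coordinates of $\TT_t$ the degrees prescribed by the solution in Lemma \ref{l:hammock}. Then $\deg z_b<0\le\deg z_a$. Hence the monomial $z_a^k$, for $k\ge1$, does not occur in $z_b^l$ for any $l\ge1$.

The Taylor series of the $\Phi_b(z_b)$ converge uniformly on compact sets, so Laurent coefficients may be computed term by term. The coefficient of $z_a^k$ in $G$ is therefore the $k$-th Taylor coefficient of $\Phi_a$, and it vanishes.
\end{proof}

\subsection{Proofs of Theorems B and C}
\begin{proof}[Proof of Theorem B]
By Proposition \ref{p:weight2}, it suffices to treat $\calA_0$. Let $F\in\calA_0$. It has the form \eqref{eq:form} with all $\Phi_a=0$. Fix $e=(v,t)\notin\Lambda$.

Along $D_e$, the differentials of the logarithmic terms have at most simple poles. Hence the function
\[
\sum_k\big(c_{e^-,k}\,\vartheta(Y_{e^-})^k+c_{e^+,k}\,\vartheta(Y_{e^+})^k\big)
\]
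has no pole there. By Lemma \ref{l:cancel}, neither has $\sum_k(c_{e^-,k}+(-1)^kc_{e^+,k})\,\vartheta(Y_{e^-})^k$. So $c_{e^+,k}=(-1)^{k+1}c_{e^-,k}$. After subtracting multiples of the relations in 3) of Theorem A, we may thus assume that all $c_{a,k}$ vanish.

Next suppose that $\kappa_v>1$. Let $\zeta\in Z_v$, and continue $F$ to $D_e$ on a sheet where $z_{e^-}=\zeta$. As in \S\ref{ss:frac}, one has $z_{e^+}=\zeta^{-1}$ there. The residue of $\sum_adF_a(Y_a)$ along $D_e$ is zero. By \eqref{eq:kappa}, the forms $dF_{(w,t)}$ with $w\sim v$ are single-valued, so their residues do not depend on $\zeta$. Hence $\beta_{e^-}(\zeta)+\beta_{e^+}(\zeta^{-1})$ is independent of $\zeta$.

It follows that the functions $\beta_a$ along the row, with their means subtracted, satisfy \eqref{eq:beta}. After subtracting multiples of the relations in 4) of Theorem A, we may assume that every $\beta_a$ is constant on $Z_v$. Since $\prod_{\zeta\in Z_v}(z-\zeta)=1+y$, the remaining relation is logarithmic.

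The relations in 3) and 4) of Theorem A are linearly independent modulo the logarithmic ones, because the coefficients $c_{a,k}$ and the functions $\beta_a$ modulo constants distinguish them. There are $\sum_O(\mu_O+\kappa_O-2)$ of them. Together with 1) of Theorem A, this gives the dimension formula.
\end{proof}

\begin{proof}[Proof of Theorem C]
In a connected Dynkin diagram, at most one vertex has $\mu_v>1$ and at most one has $\kappa_v>1$. The matrix $\Gamma$ is invertible exactly in types $A_{2k}$, $B_{2k}$, $C_{2k}$, $E_6$, $E_8$, $F_4$ and $G_2$. Among these, $h$ is odd only for $A_{2k}$. Theorem B now gives the table in 1).

For a pair of diagrams of rank at least $2$, one has $\chi=0$, $\mu_{(i,i')}=\min(\mu_i,\mu_{i'})$ and $\kappa_{(i,i')}=\gcd(\kappa_i,\kappa_{i'})$. This gives 2).

It remains to decide which webs in 1) are AMP. Type $A_r$ is Pirio's theorem \cite{Pirio21}. For any type,
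\[
\rho\ge\sum_{k\ge1}\Big[n-\binom{r+k-1}{k}\Big]_+,
\]
with equality when $r=2$. Thus $\rho=10$ for $B_2$ and $\rho=21$ for $G_2$. For $B_3$ and $C_3$ we get $\rho\ge9+6+2=17>14$.

In the remaining cases the terms with $k=1,2$ suffice. For $r\ge4$ they give $\rho\ge\frac32r(r-1)>r^2+1$ in type $D_r$, and $\rho\ge r^2+\frac12r(r+1)>r^2+r+3$ in types $B_r$ and $C_r$. For $F_4$, $E_6$, $E_7$ and $E_8$ they give $42$, $57$, $105$ and $212$, while the ranks are $30$, $44$, $71$ and $130$.
\end{proof}

\end{document}
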